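\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathfrak A}
\newcommand{\BBB}{\mathfrak B}
\newcommand{\DDD}{\mathcal D}
\newcommand{\EEE}{\mathcal E}
\newcommand{\HHH}{\mathcal H}
\newcommand{\PPP}{\mathscr P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Maps preserving one or two transition probabilities]
{A Wigner-type theorem on maps preserving one or two transition
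probabilities in semifinite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qian, Wang, Wu and Yuan described the maps, not necessarily surjective, on
the projections of a fixed trace $c\ne\tau(I)/2$ in a semifinite factor that
preserve all transition probabilities $\tau(PQ)$. We show that in every
infinite-dimensional semifinite factor their conclusion holds as soon as any
two values less than $c$, or a single value less than $c^2/\tau(I)$, are
preserved in one direction. No injectivity, surjectivity or continuity is
assumed. In particular, in a II$_1$ factor with $c<\tau(I)/2$, every map
sending orthogonal pairs to orthogonal pairs extends to a Jordan
*-homomorphism. For infinite-dimensional semifinite factors with separable
predual and every $c$, including $\tau(I)/2$, we determine exactly which sets
of values force all transition probabilities to be preserved.
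\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

By Wigner's theorem \cite{W}, a bijection of the rank-one projections on a
complex Hilbert space that leaves all transition probabilities $\Tr(PQ)$
unchanged comes from a unitary or an anti-unitary. Building on work of
Moln\'ar \cite{M}, Geh\'er \cite{G} treated projections of any fixed finite
rank without assuming bijectivity. Qian, Wang, Wu and Yuan then carried the
theorem over to semifinite factors.

Let $\AAA$ be a von Neumann algebra with a faithful normal semifinite trace
$\tau$. For $0<c<\tau(I)$, write $\PPP_c(\AAA)$, or just $\PPP_c$, for the
Grassmann space of projections of trace $c$. We always assume that it is
nonempty. A map $\varphi$ between two such spaces \emph{preserves the value
$t$} if
\[
  \tau(PQ)=t\quad\Longrightarrow\quad\tau(\varphi(P)\varphi(Q))=t .
\]
It \emph{preserves the transition probability} if it preserves every value.

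\begin{theorem*}[Qian, Wang, Wu and Yuan \cite{QWWY}]
If $\AAA$ is a semifinite factor and $2c\neq\tau(I)$, then every transition
probability preserving map $\PPP_c\to\PPP_c$ is the restriction of a trace
preserving orthogonal sum of a normal *-homomorphism and a normal
*-anti-homomorphism.
\end{theorem*}

The hypothesis says that $\varphi$ is an $L^2$-isometry. Later work deals
with $L^p$-isometries, see \cite{QSSWY} for surjective ones and \cite{PR} for
arbitrary ones on $\mathcal B(\HHH)$. There too, all distances are preserved.
A second line of research assumes that only one value is preserved, but asks
that $\varphi$ be bijective and preserve it in both directions. For the value
$0$ this is Uhlhorn's theorem \cite{U}, which was extended to higher rank by
Gy\H{o}ry \cite{Gy} and \v{S}emrl \cite{S}, and to semifinite factors by Shi,
Shen and Ma \cite{SSM}. For rank one and an arbitrary value the problem was
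completed by Geh\'er and Mori \cite{GM}.

We ask which sets of values suffice when nothing else is known about
$\varphi$. From now on $\AAA$ is an infinite-dimensional semifinite factor,
so it has type I$_\infty$, II$_1$ or II$_\infty$. The numbers $\tau(PQ)$ with
$P\neq Q$ in $\PPP_c$ fill the interval
\[
  \Lambda_c=[\max(0,2c-\tau(I)),\,c).
\]
Put $t_*=c^2/\tau(I)$, with $t_*=0$ if $\tau(I)=\infty$. The next two
examples show that a single value $t\in[t_*,c)$ is never enough. In both,
$\AAA$ has separable predual.

\begin{example}\label{ex_inf}
Let $\tau(I)=\infty$ and $E\in\PPP_c$. Then
$\AAA\cong E\AAA E\,\overline\otimes\,\mathcal B(\C\oplus L^2(\AAA))$. For
$0\le a<1$ let $\varphi(P)$ be the tensor product of $E$ with the projection
onto the unit vector $\sqrt a\oplus\sqrt{(1-a)/c}\,P$. Then
\[
  \tau(\varphi(P)\varphi(Q))=c\bigl(a+(1-a)\tau(PQ)/c\bigr)^2 .
\]
For $a=\sqrt t/(\sqrt t+\sqrt c)$ the map $\varphi$ preserves $t$. It does
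not preserve all values, since the right-hand side is strictly convex in
$\tau(PQ)$.
\end{example}

\begin{example}\label{ex_fin}
Let $\tau(I)=1$, and put
\begin{equation}\label{rho}
  \rho(t)=\frac{t-c^2}{c(1-c)} .
\end{equation}
Realize the isonormal Gaussian process $\gamma$ of
$\R\oplus L^2(\AAA)_{sa}$ on $[0,1]$, and embed $L^\infty[0,1]$ in $\AAA$
preserving the trace. For $0\le a<1$ consider the unit vectors
\[
  \xi_P=\sqrt a\oplus\sqrt{\tfrac{1-a}{c(1-c)}}\,(P-cI).
\]
Let $\varphi(P)$ be the indicator of $\{\gamma(\xi_P)>\lambda\}$, where
$\lambda$ is chosen so that this event has probability $c$. The Hermite
expansion of the indicator of $(\lambda,\infty)$ gives
\[
  \rho\bigl(\tau(\varphi(P)\varphi(Q))\bigr)
  =G\bigl(a+(1-a)\rho(\tau(PQ))\bigr),\qquad G(x)=\sum_{n\geq1}g_nx^n,
\]
where $g_n\geq0$, $\sum g_n=1$ and $g_1<1$. If $t\in[t_*,c)$, then
$G(\rho(t))\leq\rho(t)<G(1)$, so $\varphi$ preserves $t$ for some
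$a\in[0,1)$. It does not preserve all values, since $G$ is strictly convex on
$[0,1]$. If $c=1/2$ and $a=0$, then $\varphi(I-P)=I-\varphi(P)$, and
$\varphi$ preserves both $0$ and $t_*$.
\end{example}

Call a set $T\subset\Lambda_c$ \emph{exceptional} if $T\subset\{t\}$ for some
$t\in[t_*,c)$, or if $2c=\tau(I)$ and $T\subset\{0,t_*\}$. Our main result
says that every other set suffices.

\begin{theorem}\label{main}
Let $\AAA$ be an infinite-dimensional semifinite factor and $0<c<\tau(I)$.
Let $\BBB$ be any von Neumann algebra with a faithful normal semifinite
trace, also denoted by $\tau$, such that $\tau(I_\BBB)=\tau(I_\AAA)$. Suppose
that $T\subset\Lambda_c$ is not exceptional and that
$\varphi:\PPP_c(\AAA)\to\PPP_c(\BBB)$ preserves each value in $T$.
\begin{enumerate}
\item The map $\varphi$ preserves the transition probability.
\item If $2c\neq\tau(I)$, there are orthogonal projections $E_1,E_2\in\BBB$,
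a normal *-homomorphism $\sigma_1:\AAA\to E_1\BBB E_1$ and a normal
*-anti-homomorphism $\sigma_2:\AAA\to E_2\BBB E_2$ such that
$\sigma_i(I)=E_i$, $\tau\circ(\sigma_1+\sigma_2)=\tau$, and
\[
  \varphi(P)=\sigma_1(P)+\sigma_2(P),\qquad P\in\PPP_c(\AAA).
\]
\end{enumerate}
Conversely, if $T$ is exceptional and $\AAA$ has separable predual, then
{\rm(1)} fails for some map $\PPP_c(\AAA)\to\PPP_c(\AAA)$ that preserves each
value in $T$.
\end{theorem}

Thus for $2c\ne\tau(I)$ any two values suffice, and so does any one value
below $t_*$. The restriction in (2) is needed because of the map
$P\mapsto I-P$. Our method depends on weak limits, and we make no claim about
matrix algebras.

The proof regards $\varphi$ as a map into the Hilbert space $L^2(\BBB)$.
Section~\ref{kernels} shows how to average the Gram kernel of such a map on
an abelian subalgebra, and expands the averaged kernel in a power series.
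This expansion is an analogue of Schoenberg's theorem for the Hilbert sphere
\cite{Sch}. Its use is modelled on the equality case of eigenvalue bounds for
graphs, as in the unique vector colourability of Kneser graphs \cite{GRRSV}.
In Section~\ref{aux} we pass from information about averages to information
about each individual pair. Section~\ref{proof} treats noncommuting pairs and
finishes the proof. Its last step, the extension from small projections to
all of $\AAA$, follows \cite[Section 2]{QWWY}.

\section{Positive definite kernels on sets of fixed measure}\label{kernels}

In this section and the next, Hilbert spaces are real, $0<c\leq1/2$, and
$(\Omega,\mu)$ is the unit interval with Lebesgue measure. Measurable sets
are taken modulo null sets and identified with their indicator functions, so
that $AB=A\cap B$. Let $X=\{A:\mu(A)=c\}$.

Fix a partition $\Pi=\{\Omega_1,\dots,\Omega_q\}$ of $\Omega$ into sets of
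positive measure, and let $\EEE$ be the conditional expectation onto $\Pi$.
We identify $\Pi$-measurable functions with vectors in $\R^q$, and constants
with constant vectors. The \emph{profile} of $A$ is $\EEE A$. The \emph{type}
of a pair $(A,B)$ is $(\EEE A,\EEE B,\EEE(AB))$.

\begin{lemma}\label{weak}
Let $A$ be a set and let $w:\Omega\to[0,1]$ be measurable. There are sets
$B_n$ converging weakly to $w$ in $L^2(\Omega)$ with $\EEE B_n=\EEE w$ and
$\EEE(AB_n)=\EEE(Aw)$. In particular, the sets of any fixed measure
$a\in(0,1)$ span a dense subspace of $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Choose $B_n$ with the same integral as $w$ on each cell of the partition
generated by $\Pi$, $A$ and the dyadic intervals of length $2^{-n}$. For the
last assertion, the closed span contains every $[0,1]$-valued function of
integral $a$. Hence it contains the constants and all bounded functions of
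integral zero.
\end{proof}

\begin{lemma}\label{average}
Let $Z$ be a set and $f$ a bounded map from $Z\times X$ into a Hilbert space.
There is a map $g$ from $Z\times X$ into a Hilbert space such that, for all
$z,z'\in Z$:
\begin{enumerate}
\item $\ip{g(z,A)}{g(z',B)}$ depends on $(A,B)$ only through its type;
\item if $\ip{f(z,A)}{f(z',B)}$ is constant on the pairs of some type, then
$\ip{g(z,A)}{g(z',B)}$ equals that constant on those pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Any positive reals $m_1,\dots,m_p$ are nonnegative integer combinations of
positive reals $b_1,\dots,b_d$ that are linearly independent over $\Q$. This
is familiar from the theory of dimension groups, and we recall the reason.
Identify the $\Q$-span of the $m_i$ with $\Q^d$, and extend its inclusion in
$\R$ to a linear functional $\ell$ on $\R^d$. The $m_i$ lie in the open
half-space $\{\ell>0\}$. Hence they lie in the interior of the cone generated
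by some basis contained in this half-space. Perturb the basis to a rational
one and divide it by a suitable positive integer.

Let $\mathcal F$ be a finite algebra of sets containing $\Pi$. By the above,
we can cut its atoms into pieces whose measures belong to a rationally
independent set $\{b_1,\dots,b_d\}$. Let $\Gamma$ be the finite group of
those permutations of the pieces that preserve their measures and each
$\Omega_j$. It acts on unions of pieces and preserves types. The measure of a
union of pieces determines how many pieces of each size it contains. Apply
this to the four parts into which a pair of sets divides each $\Omega_j$. It
follows that two pairs from $\mathcal F$ of the same type are conjugate under
$\Gamma$. So the positive semidefinite kernel
\[
  \frac1{|\Gamma|}\sum_{\pi\in\Gamma}\ip{f(z,\pi A)}{f(z',\pi B)}
\]
on $Z\times(X\cap\mathcal F)$ has properties (1) and (2). The algebras
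$\mathcal F$ form a directed set, and the kernels are uniformly bounded. A
pointwise limit along a subnet is a positive semidefinite kernel on
$Z\times X$, and hence the Gram kernel of a map $g$ as required.
\end{proof}

Let $Y=\{A:\EEE A=c\}$. The type of a pair in $Y$ is determined by
\[
  r(A,B)=\frac{\EEE(AB)-c^2}{c(1-c)},
\]
which ranges over $D=[-c/(1-c),1]^q$. For $n\in\N_0^q$ we write
$r^n=\prod_jr_j^{n_j}$ and $|n|=\sum_jn_j$.

\begin{lemma}\label{series}
Let $g$ map $Y$ into a Hilbert space, with $\ip{g(A)}{g(B)}=K(r(A,B))$ for
some function $K$ on $D$. There are numbers $a_n\geq0$ $(n\in\N_0^q)$ and
$a_\infty\geq0$ such that $\sum_na_n+a_\infty=K(1)$ and
\[
  K(r)=\sum_na_nr^n\qquad(r\in D,\ \max_j|r_j|<1).
\]
If $a_\infty=0$, this formula holds on all of $D$.
\end{lemma}

\begin{proof}
We recall some standard facts on the Johnson scheme of $k$-element subsets of
an $N$-element set \cite[Chapters 4 and 6]{CST}. The functions on it form a
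multiplicity-free representation of the symmetric group $S_N$. The
irreducible summands are indexed by $0\leq n\leq\min(k,N-k)$, and the $n$th
is spanned by the functions $B\mapsto\prod_{i=1}^n(B(x_i)-B(y_i))$ with
$x_1,y_1,\dots,x_n,y_n$ distinct. Averaging over the sets $B$ with
$|A\cap B|=l$ acts on this summand as a scalar $\lambda_n(l)$. The invariant
positive semidefinite kernels are the nonnegative combinations of the kernels
$\lambda_n(|A\cap B|)$. On a product of Johnson schemes they are the
nonnegative combinations of products of such kernels.

Fix $A$ and take $x_i\in A$, $y_i\notin A$. Then
\[
  \lambda_n(l)=\mathbb E\prod_{i=1}^n\bigl(B(x_i)-B(y_i)\bigr),
\]
where $B$ is uniformly distributed subject to $|A\cap B|=l$. Suppose that
$N\to\infty$, $k/N\to c$ and $l/N\to c^2+c(1-c)\rho$. For fixed $n$, the
variables $B(x_i)$ and $B(y_i)$ converge jointly to independent Bernoulli
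variables with means $\alpha=c+(1-c)\rho$ and $\beta=c-c\rho$. Hence
$\lambda_n(l)\to\rho^n$. If $|\rho|<1$, the convergence is uniform in $n$.
Indeed, for $n\geq m$ the number $|\lambda_n(l)|$ is at most the probability
that $B(x_i)\neq B(y_i)$ for all $i\leq m$. This probability tends to the
$m$th power of $\alpha(1-\beta)+\beta(1-\alpha)<1$. Note also that
$\lambda_n(k)=1$, and that $\lambda_n(0)=(-1)^n$ if $N=2k$.

Now fix $r^{(1)},\dots,r^{(m)}\in D$ and $\delta>0$. For each $j$, the point
with coordinates $x=c$ and $y_i=c^2+c(1-c)r^{(i)}_j$ belongs to the rational
polytope
\[
  \{(x,y_1,\dots,y_m):\max(0,2x-1)\leq y_i\leq x\text{ for all }i\}.
\]
It lies in the relative interior of a face. So it is a convex combination,
with positive weights, of at most $m+2$ rational points of that face, which
can be taken as close to it as we wish. These points satisfy $y_i=x$ if
$r_j^{(i)}=1$, and $x=1/2$, $y_i=0$ if $r_j^{(i)}=-1$.

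Divide $\Omega_j$ into parts in proportion to the weights, one part for each
rational point. Cut every part into $N$ atoms of equal measure, where $N$ is
a large common denominator of all the coordinates. The sets consisting of
exactly $Nx$ atoms from each part belong to $Y$. They form a product of at
most $q(m+2)$ Johnson schemes, on which our kernel is invariant. A pair with
$Ny_i$ common atoms in each part has $r(A,B)=r^{(i)}$. Expand the kernel on
this product, use the uniform convergence above, and collect terms by their
total degree in each $\Omega_j$. If the rational points are close enough and
$N$ is large enough, we obtain numbers $a_n'\geq0$ with
\[
  \sum_na_n'=K(1),\qquad
  \Bigl|K(r^{(i)})-\sum_na_n'\,(r^{(i)})^n\Bigr|<\delta\quad(1\le i\le m).
\]

Let $(a_n)$ be a weak* cluster point in $\ell^1(\N_0^q)$ of these sequences,
as the finite subset of $D$ increases and $\delta\to0$. Put
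$a_\infty=K(1)-\sum a_n$. If $\max|r_j|<1$, then $(r^n)_n$ vanishes at
infinity, and the formula follows. If $a_\infty=0$, the convergence along the
subnet is in norm, so the formula holds for every $r\in D$.
\end{proof}

\begin{lemma}\label{affine}
In the situation of Lemma~\ref{series}, let $\rho_1,\rho_2\in D$ be constants
with $-1<\rho_1<\rho_2<1$ and $\rho_2\geq0$. Suppose that
\[
  \frac{K(1)-K(\rho_2)}{1-\rho_2}\leq\frac{K(1)-K(\rho_1)}{1-\rho_1}.
\]
Then $K(r)=b_0+\sum_jb_jr_j$ on $D$, with $b_0,\dots,b_q\geq0$. Moreover, $g$
extends to a bounded linear map on the closed span of $Y$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Put $s_m(\rho)=(1-\rho^m)/(1-\rho)$, where $\rho^\infty=0$. The quotient at
$\rho_i$ equals $\sum_na_ns_{|n|}(\rho_i)+a_\infty s_\infty(\rho_i)$. We have
$s_0=0$ and $s_1=1$. For $2\leq m\leq\infty$, the function $s_m$ is less than
$1$ on $(-1,0)$, equals $1$ at $0$, and is strictly increasing on $[0,1)$.
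Thus $s_m(\rho_2)>s_m(\rho_1)$. This forces $a_\infty=0$ and $a_n=0$ for
$|n|\geq2$. The Gram kernel of $g$ is then the restriction of a bounded
bilinear form on $L^2(\Omega)$, which gives the last assertion.
\end{proof}

\section{Auxiliary results for maps into a Hilbert space}\label{aux}

A map $f$ from $X$ into a Hilbert space \emph{preserves $t$} if $\mu(AB)=t$
implies $\ip{f(A)}{f(B)}=t$. We keep the notation \eqref{rho}. We will often
use that a map preserving all inner products on a subset of a Hilbert space
extends to a linear isometry on the closed span of that subset.

\begin{theorem}\label{sets}
Let $0\leq t_1<t_2<c$, with $\rho(t_1)>-1$ and $t_2\geq c^2$. Let $f$ map $X$
into a Hilbert space, with $\|f(A)\|^2=c$ for all $A$. Suppose that $f$
preserves $t_1$ and that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ preserves $t_2$;
\item[(b)] $t_2=c^2$, and there is a unit vector $e$ with $\ip{f(A)}e=c$ for
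all $A$.
\end{enumerate}
Then $\ip{f(A)}{f(B)}=\mu(AB)$ for all $A,B\in X$.
\end{theorem}

\begin{proof}
Fix $A_0,B_0\in X$ and let $\Pi$ be the partition they generate. Then
$(A_0,B_0)$ is the only pair of its type. So Lemma~\ref{average}, with $Z$ a
point, changes neither $\ip{f(A_0)}{f(B_0)}$ nor the hypotheses. In case (b)
we apply that lemma to $f-ce$, and then add $c$ times a new unit vector
orthogonal to the range. We may therefore assume that $\ip{f(A)}{f(B)}$
depends only on the type of $(A,B)$.

Lemma~\ref{weak} now gives the following principle. Let $A\in X$ and
$0\leq w\leq1$, with $\int w=c$. Let $U$ be a bounded linear map on a closed
subspace of $L^2(\Omega)$ such that $f(B)=UB$ for every set $B$ of profile
$\EEE w$. Then
\begin{equation}\label{test}
  \ip{f(A)}{Uw}=\int Aw\qquad\text{whenever $f$ preserves the value }\int Aw .
\end{equation}
Write $\rho_i=\rho(t_i)$ and $\alpha_i=t_i/c$.

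\smallskip
\emph{Step 1: constant profile.}
On $Y$ we have $\ip{f(A)}{f(B)}=K(r(A,B))$, where $K(1)=c$, $K(\rho_1)=t_1$
and $K(\rho_2)\geq t_2$. In case (b) the last inequality reads
$K(0)-c^2\geq0$, and follows from Lemma~\ref{series} applied to $f-ce$. Since
$(c-t_i)/(1-\rho_i)=c(1-c)$, Lemma~\ref{affine} applies. The values of $K$ at
$1$ and $\rho_1$ give $b_0=c^2$ and $\sum_{j\ge1}b_j=c(1-c)$.

Let $\theta$ be the function equal to $b_j/(c(1-c)\mu(\Omega_j))$ on
$\Omega_j$. Then $\int\theta=1$, and the linear extension $U$ of $f|_Y$ to the
closed span $V$ of $Y$ satisfies
\[
  \ip{Ux}{Uy}=\int\theta xy .
\]
By Lemma~\ref{weak}, $V=\R1\oplus\ker\EEE$. In case (b) we have
$\ip{Ux}e=\int x$ on $V$ and $\|U1\|=1$, so $U1=e$.

For $A\in X$ let $\EEE_A$ be the conditional expectation onto the partition
generated by $\Pi$ and $A$. Then
\begin{equation}\label{cond}
  \ip{f(A)}{Ux}=\ip{f(A)}{U\EEE_Ax},\qquad x\in V.
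\end{equation}
Indeed, for $C\in Y$, Lemma~\ref{weak} gives sets $C_n\in Y$ tending weakly
to $\EEE_AC$ such that $(A,C_n)$ has the same type as $(A,C)$. The general
case follows by linearity and continuity.

\smallskip
\emph{Step 2: neighbours with nearly constant profile.}
Since $c\le1/2$ and $\rho_1>-1$, we have $0<c(1-\alpha_i)/(1-c)<1$. Choose
$0<\varepsilon<c$ so that
\begin{equation}\label{room}
  0<\frac{u-\alpha_iv}{1-v}<1
  \qquad(|u-c|<\varepsilon,\ |v-c|<\varepsilon,\ i=1,2).
\end{equation}
For $\eta>0$ put $X(\eta)=\{A\in X:\|\EEE A-c\|_\infty<\eta\}$, and call the
profiles of sets in $X(\varepsilon)$ \emph{admissible}. If $A$ has admissible
profile $v$, and $u$ is admissible, then
\[
  w_i(A,u)=\alpha_iA+\frac{u-\alpha_iv}{1-v}\,(1-A)
\]
takes values in $[0,1]$. It satisfies $\EEE w_i(A,u)=u$ and
$\int Aw_i(A,u)=t_i$.

Let $h=(A-v)/(1-v)\in\ker\EEE$. Then $w_i(A,c)=c+(\alpha_i-c)h$, and
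\eqref{test} gives
\[
  \ip{f(A)}{U(c+(\alpha_i-c)h)}=\alpha_ic,\qquad i=1,2.
\]
In case (b) the equation for $i=2$ holds instead because $\alpha_2=c$ and
$U1=e$. Subtracting the two equations, we get $\ip{f(A)}{Uh}=c$.

Call $B$ a \emph{neighbour} of $A$ if $\EEE B=v$ and $\EEE(AB)=\alpha_1v$.
This relation is symmetric, and neighbours exist by \eqref{room}. For a
neighbour $B$ we have $\EEE_A(A-B)=A-w_1(A,v)=(1-\alpha_1)h$. By \eqref{cond}
and symmetry,
\[
  \ip{f(A)-f(B)}{U(A-B)}=2(1-\alpha_1)c=\|f(A)-f(B)\|^2,
\]
where the last equality holds because $\mu(AB)=t_1$. Also
$\|U(A-B)\|^2=2(1-\alpha_1)\int\theta v$. Consequently
\[
  \|f(A)-f(B)-U(A-B)\|^2=2(1-\alpha_1)\int\theta(v-c).
\]
The profile $2c-v$ is admissible along with $v$. So the right-hand side,
being always nonnegative, vanishes for every admissible $v$. It follows that
$\theta$ is constant, so $\theta=1$ and $U$ is isometric. It also follows
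that $f(A)-U(A-v)$ does not change when $A$ is replaced by a neighbour.

\smallskip
\emph{Step 3: all pairs in $X(\varepsilon)$.}
Let $A,A'$ have the same admissible profile $v$. If $\mu(A\triangle A')$ is
small enough in terms of $v$, they have a common neighbour. To construct it,
take in each $\Omega_j$ a subset of $A\cap A'$ of measure
$\alpha_1v_j\mu(\Omega_j)$, together with a set disjoint from $A\cup A'$ of
measure $(1-\alpha_1)v_j\mu(\Omega_j)$. There is room for this because
$\alpha_1v_j<v_j$ and $(1-\alpha_1)v_j<1-v_j$. Any two sets of profile $v$
are joined by a finite chain of such small changes. Hence there is a vector
$\xi_v$ such that
\[
  f(A)=\xi_v+U(A-v)\qquad\text{whenever }\EEE A=v .
\]

The norms of $f(A)$ and $U(A-v)$ are the same for all these $A$. Therefore so
is $\ip{\xi_v}{U(A-v)}$. By Lemma~\ref{weak}, $\ip{\xi_v}{U(w-v)}$ has this
same value whenever $0\leq w\leq1$ and $\EEE w=v$. The value is $0$, as we
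see from $w=v$. Since $0<v<1$, we conclude that $\xi_v\perp U(\ker\EEE)$.
Thus, for sets $A,B$ with admissible profiles $v,u$,
\[
  \ip{f(A)}{f(B)}-\mu(AB)=\ip{\xi_v}{\xi_u}-\int uv .
\]
The right-hand side depends only on $u$ and $v$. Lemma~\ref{weak}, applied to
$w_1(A,u)$, gives a pair with these profiles and $\mu(AB)=t_1$. So both sides
vanish.

By Lemma~\ref{weak} again, the closed span of $X(\varepsilon)$ contains all
$w$ with $\int w=c$ and $\|w-c\|_\infty<\varepsilon$, so it is $L^2(\Omega)$.
Hence $f$ agrees on $X(\varepsilon)$ with a linear isometry $W$ that is
defined on $L^2(\Omega)$ and extends $U$.

\smallskip
\emph{Step 4: arbitrary profiles.}
Let $\kappa=\max(|\rho_1|,|\rho_2|)\in(0,1)$. Suppose that $f=W$ on
$X(\eta)$, and let $A\in X(\eta/\kappa)$. The function $w_i=c+\rho_i(A-c)$
takes the values $\alpha_i$ and $c(1-\alpha_i)/(1-c)$, both in $[0,1]$.
Moreover $\int w_i=c$, $\int Aw_i=t_i$ and $\|\EEE w_i-c\|_\infty<\eta$. By
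\eqref{test},
\[
  \ip{f(A)}{Ww_i}=\int Aw_i,\qquad i=1,2.
\]
In case (b) the second equation again follows from $W1=e$. Since $A$ is a
linear combination of $w_1$ and $w_2$, we obtain $\ip{f(A)}{WA}=c$. Both
vectors have norm $\sqrt c$, so $f(A)=WA$. Thus $f=W$ on $X(\eta/\kappa)$.
After finitely many repetitions, $f=W$ on $X$. In particular
$\ip{f(A_0)}{f(B_0)}=\mu(A_0B_0)$.
\end{proof}

In a type I factor, commuting pairs realize only finitely many values of the
transition probability. There we use the following counterpart of
Theorem~\ref{sets}.

\begin{theorem}\label{lines}
Let $0\leq t_1<t_2<1$, and let $f$ map the unit sphere of the real space
$\ell^2$ into a Hilbert space. If $\ip{f(x)}{f(y)}=\ip xy^2$ whenever
$\ip xy^2\in\{t_1,t_2,1\}$, then this equality holds for all unit vectors
$x,y$.
\end{theorem}

\begin{proof}
Identify $\ell^2$ with $\R^2\oplus L^2(\Omega)$ so that two given unit
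vectors lie in $\R^2$. Take $c=1/2$ and the trivial partition. Then $X=Y$ and
$r(A,B)=\ip{\hat A}{\hat B}$, where $\hat A=2A-1$. For $A\in X$ and
$|r|\leq1$, Lemma~\ref{weak} gives sets $B_n\in X$ with
\begin{equation}\label{seq}
  r(A,B_n)=r,\qquad\hat B_n\to r\hat A\quad\text{weakly}.
\end{equation}
We also note that $y_n\otimes y_n\to y\otimes y$ weakly whenever $y_n\to y$
weakly.

Let $Z$ be the closed unit disc in $\R^2$. For $z\in Z$ put
$s_z=\sqrt{1-|z|^2}$ and $x(z,A)=z+s_z\hat A$. Apply Lemma~\ref{average} to
$f(x(z,A))$. We get unit vectors $g(z,A)$ with
$\ip{g(z,A)}{g(w,B)}=K_{z,w}(r(A,B))$, where
\begin{equation}\label{goal}
  K_{z,w}(r)=(\ip zw+s_zs_wr)^2
\end{equation}
whenever the right-hand side belongs to $\{t_1,t_2,1\}$. If $|z|=|w|=1$, then
$K_{z,w}=\ip{f(z)}{f(w)}$. So it is enough to prove \eqref{goal} without
restriction.

\smallskip
\emph{Step 1: $z=w=0$.}
Since $K_{0,0}(-1)=1$, we have $g(0,1-A)=g(0,A)$. Thus $K_{0,0}$ is even, and
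its odd coefficients in Lemma~\ref{series} vanish. For $0\leq t<1$,
\[
  \frac{1-K_{0,0}(\sqrt t)}{1-t}
  =\sum_{n\geq1}a_{2n}(1+t+\dots+t^{n-1})+\frac{a_\infty}{1-t}.
\]
This equals $1$ at both $t_1$ and $t_2$. Hence $a_\infty=0$, $a_{2n}=0$ for
$n\geq2$, and $a_2=1$. So $K_{0,0}(r)=r^2$, and
$g(0,A)=U(\hat A\otimes\hat A)$ for a linear isometry $U$.

\smallskip
\emph{Step 2: small $z$ and $w$.}
Choose $0<\varepsilon<1$ so that, for $|z|,|w|<\varepsilon$, the numbers
$r_i=(\sqrt{t_i}-\ip zw)/(s_zs_w)$ satisfy $-1<r_1<r_2<1$ and $r_2>0$.
Step~1 and \eqref{seq} give $K_{z,0}(r)=r^2K_{z,0}(1)$. Taking
$r=\sqrt{t_2}/s_z$, we find $K_{z,0}(r)=s_z^2r^2$. Therefore the vectors
$g'(z,A)=g(z,A)-s_z^2g(0,A)$ have the Gram kernel
\[
  K'_{z,w}(r)=K_{z,w}(r)-s_z^2s_w^2r^2 .
\]
This agrees with the affine function $\ip zw^2+2\ip zws_zs_wr$ at $r_1$ and
$r_2$, and also at $r=1$ if $z=w$. By Lemma~\ref{affine}, each map
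$B\mapsto g'(w,B)$ is the restriction of a bounded linear map. Then
\eqref{seq} shows that every $K'_{z,w}$ is affine in $r$. It is determined by
its values at $r_1$ and $r_2$, so \eqref{goal} holds for
$|z|,|w|<\varepsilon$.

We obtain a linear isometry $W$ such that, for $|z|<\varepsilon$,
\begin{equation}\label{W}
  g(z,A)=W\bigl(x(z,A)\otimes x(z,A)\bigr).
\end{equation}
The right-hand side is defined for all $z\in Z$. This is because the tensor
squares of three pairwise non-proportional vectors in a plane span the tensor
squares of all vectors in that plane.

\smallskip
\emph{Step 3: arbitrary $z$.}
Suppose that \eqref{W} holds for $|z|<\eta$. Let $z\in Z$ with
$|z|<\eta/\sqrt{t_2}$, and let $x=x(z,A)$. Put $w=\sqrt{t_2}\,z$ and
$r=\sqrt{t_2}\,s_z/s_w\in[0,1)$, and take $B_n$ as in \eqref{seq}. The
vectors $y_n=x(w,B_n)$ satisfy $\ip x{y_n}=\sqrt{t_2}$ and tend weakly to
$\sqrt{t_2}\,x$. Hence
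\[
  t_2=\ip{g(z,A)}{W(y_n\otimes y_n)}\longrightarrow
  t_2\ip{g(z,A)}{W(x\otimes x)}.
\]
The two unit vectors in the limit must coincide. So \eqref{W} holds for
$|z|<\eta/\sqrt{t_2}$. By repetition it holds on $Z$, which proves
\eqref{goal}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

We use the Mackey--Gleason theorem of Bunce and Wright
\cite[Theorem A]{BW}: if a von Neumann algebra has no summand of type I$_2$,
then every bounded map from its projections to a Banach space that is
additive on orthogonal pairs extends to a bounded linear map on the algebra.

\begin{lemma}\label{glue}
Let $\AAA$ be of type {\rm II}$_1$, with $\tau(I)=1$ and $c\leq1/2$. Let $f$
map $\PPP_c$ into a real Hilbert space. If $\ip{f(P)}{f(Q)}=\tau(PQ)$ for
commuting $P,Q\in\PPP_c$, then this holds for all $P,Q\in\PPP_c$.
\end{lemma}

\begin{proof}
By a \emph{Lebesgue subalgebra} we mean a unital von Neumann subalgebra
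$\DDD$ with $(\DDD,\tau)\cong L^\infty(\Omega,\mu)$. Every finite commuting
family of projections lies in one. By Lemma~\ref{weak}, the restriction of
$f$ to $\DDD\cap\PPP_c$ extends uniquely to a linear isometry $U_\DDD$ on
$L^2(\DDD)_{sa}$. We claim that, for a projection $E$, the vector $U_\DDD E$
does not depend on the choice of $\DDD\ni E$.

Call two Lebesgue subalgebras $\DDD,\DDD'$ containing $E$ \emph{adjacent} if
$\DDD(I-G)=\DDD'(I-G)$ for some projection $G\in\DDD\cap\DDD'$ that has trace
less than $c$ and lies under $E$ or under $I-E$. In that case $\tau(I-G)>c$,
so $U_\DDD$ and $U_{\DDD'}$ agree on $\DDD(I-G)_{sa}$ by Lemma~\ref{weak}.
They also agree at $G$, since $G+F\in\PPP_c$ for some projection
$F\in\DDD(I-G)$. Hence they agree at $E$. It remains to join any two Lebesgue
subalgebras containing $E$ by a chain of adjacent ones.

Fix $n>2/c$. Consider partitions of $I$ that divide each of $E$ and $I-E$
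into $n$ projections of equal trace. Two Lebesgue subalgebras containing the
same partition are joined by changing one corner at a time. Two partitions
that differ in only two members, both under $E$ or both under $I-E$, lie in
adjacent subalgebras. Finally, changes of this kind lead from any partition
$E=\sum E_i$ to any other partition $E=\sum F_i$. Indeed, suppose that
$F_1\leq E_1+\dots+E_l$ with $l\geq2$. Kaplansky's formula gives
\[
  \tau\bigl((E_{l-1}+E_l)\wedge(I-F_1)\bigr)\geq\tau(E)/n .
\]
So we can split $E_{l-1}+E_l$ afresh to make $E_l\perp F_1$, and then
$F_1\leq E_1+\dots+E_{l-1}$. Eventually $E_1=F_1$. We continue with
$F_2,\dots,F_n$ under $E-F_1$, and treat $I-E$ in the same way. This proves
the claim.

The map $E\mapsto U_\DDD E$ is bounded and additive on orthogonal pairs. By
\cite{BW} it extends to a bounded linear map $L$ from $\AAA$ into the
complexified Hilbert space. We have $\|LH\|^2=\tau(H^2)$ for self-adjoint $H$
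with finite spectrum, and hence for all self-adjoint $H$. Now take $H=P-Q$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
The converse assertion is contained in Examples~\ref{ex_inf} and
\ref{ex_fin}. To prove (1), we regard $\varphi$ as a map into
$L^2(\BBB)_{sa}$ and consider three cases.

\smallskip
\emph{Case I: $\AAA$ is of type {\rm II}$_1$.}
Normalize the traces so that $\tau(I)=1$. Passing to the map
$P\mapsto I-\varphi(I-P)$ on $\PPP_{1-c}$ shifts both $T$ and $t_*$ by
$1-2c$. So we may assume that $c\leq1/2$. Since $T$ is not exceptional, one
of the following occurs.
\begin{itemize}
\item $T$ contains a value $t_1<c^2$ with $\rho(t_1)>-1$. Then condition (b)
of Theorem~\ref{sets} holds with $e=I_\BBB$.
\item $T$ contains two values in $[c^2,c)$. Then condition (a) holds.
\item $c=1/2$ and $T=\{0,t\}$ with $t>1/4$. Then
$\varphi(I-P)=I-\varphi(P)$. So $\varphi$ also preserves
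$t_1=1/2-t\in(0,1/4)$, and condition (b) holds.
\end{itemize}
Thus Theorem~\ref{sets} applies on every Lebesgue subalgebra, and
Lemma~\ref{glue} gives (1).

\smallskip
\emph{Case II: $\AAA$ is of type {\rm II}$_\infty$.}
Here $T$ contains two values $t_1<t_2$. Given $P,Q\in\PPP_c$, choose a
projection $G\geq P\vee Q$ of finite trace $m>\max(2c,c^2/t_2)$. Equip
$G\AAA G$ with the trace $\tau/m$. On each of its Lebesgue subalgebras, the
map $\varphi/\sqrt m$ satisfies the hypotheses of Theorem~\ref{sets}(a), with
parameters $c/m$, $t_1/m$, $t_2/m$. By Lemma~\ref{glue},
$\tau(\varphi(P)\varphi(Q))=\tau(PQ)$.

\smallskip
\emph{Case III: $\AAA=\mathcal B(\HHH)$.}
Rescale both traces so that $\tau=\Tr$ on $\AAA$ and $c=k\in\N$. Again $T$
contains two values $t_1<t_2$. First let $P,Q\in\PPP_k$ with
$\Tr(PQ)\geq t_2$. Choose isometries $V_0,V_1,\ldots:\C^k\to\HHH$ with
mutually orthogonal ranges, such that $V_0V_0^*=Q$ and $PV_n=0$ for $n\geq1$.
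For a real unit vector $x\in\ell^2$ put $V_x=\sum x_nV_n$ and
$P_x=V_xV_x^*$. Then $P_x\in\PPP_k$ and $\Tr(P_xP_y)=k\ip xy^2$.
Theorem~\ref{lines}, applied to $\varphi(P_x)/\sqrt k$ and the values
$t_i/k$, shows that $\varphi(P_x)=W(x\otimes x)$ for a bounded linear map
$W$.

Let $\lambda^2=t_2/\Tr(PQ)$ and $y_n=\lambda e_0+\sqrt{1-\lambda^2}\,e_n$ for
$n\ge1$, where $(e_n)$ is the standard basis. Then $\Tr(PP_{y_n})=t_2$, and
$\varphi(P_{y_n})\to\lambda^2\varphi(Q)$ weakly. Therefore
$t_2=\lambda^2\tau(\varphi(P)\varphi(Q))$, that is,
$\tau(\varphi(P)\varphi(Q))=\Tr(PQ)$.

Now let $P,Q\in\PPP_k$ be arbitrary. Choose a self-adjoint $H$ of finite rank
such that $Q_s=e^{isH}Pe^{-isH}$ satisfies $Q_1=Q$. On every sufficiently
short interval we have $\Tr(Q_sQ_{s'})\geq t_2$. On such an interval,
$\varphi(Q_s)$ is the image of $Q_s$ under a fixed linear isometry. Hence
$\tau(\varphi(P)\varphi(Q_s))-\Tr(PQ_s)$ is a real analytic function of
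$s\in\R$. It vanishes near $0$, and so at $s=1$. This completes the proof of
(1).

\smallskip
We turn to (2). If $G\in\AAA$ is a projection with $c<\tau(G)<\infty$, then
every subprojection of $G$ lies in the $L^2$-closed span of
$\{P\in\PPP_c:P\leq G\}$. In type II this follows from Lemma~\ref{weak}. In
type I it holds because the indicators of the $k$-element subsets of a
$(k+1)$-element set span $\R^{k+1}$. By (1), $\varphi$ therefore extends to a
linear isometry $U:L^2(\AAA)_{sa}\to L^2(\BBB)_{sa}$.

If $\tau(I)<\infty$, then $\tau\circ U=\tau$, so $UI=I$ by the equality case
of the Cauchy--Schwarz inequality. In that case $U$ also maps
$\PPP_{\tau(I)-c}(\AAA)$ into $\PPP_{\tau(I)-c}(\BBB)$. So we may assume that
$2c<\tau(I)$.

Let $E$ be a projection with $\tau(E)\leq c$, and choose $F\perp E$ with
$E+F\in\PPP_c$. There are orthogonal projections $G\geq E$ and $G'\geq F$
whose traces are finite and greater than $c$. If $P\leq G$ and $Q\leq G'$
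belong to $\PPP_c$, then $\varphi(P)\varphi(Q)=0$ by (1). Multiplication
$L^2\times L^2\to L^1$ is continuous, so $(UE)(UF)=0$. The sum of the
self-adjoint operators $UE$ and $UF$ is the projection $\varphi(E+F)$. Hence
$UE$ is a projection, and its trace is $\|UE\|_2^2=\tau(E)$.

Every projection $E\in\AAA$ is an orthogonal sum $\sum E_\alpha$ of
projections of trace at most $c$. As in \cite[Section 2]{QWWY}, put
$\Phi(E)=\sum UE_\alpha$, a sum of orthogonal projections. If $F\leq E$ and
$\tau(F)\leq c$, then
\[
  \tau\Bigl((UF)\sum_\alpha UE_\alpha\Bigr)=\sum_\alpha\tau(FE_\alpha)
  =\tau(UF),
\]
so $UF\leq\sum UE_\alpha$. Thus $\Phi$ is well defined. It is completely
additive, preserves the trace, and extends $\varphi$. By \cite{BW} it extends
to a bounded linear map $\Phi:\AAA\to\BBB$. This map sends orthogonal
projections to orthogonal projections, so it is a Jordan *-homomorphism by
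the spectral theorem. It is normal by complete additivity, and
$\tau\circ\Phi=\tau$ by monotone spectral approximation.

By St\o rmer's theorem \cite[Theorem 3.3]{St}, the weakly closed algebra
generated by the range of a Jordan *-homomorphism $\Phi$ contains orthogonal
central projections $E_1,E_2$ with sum $\Phi(I)$ such that
$\sigma_1=\Phi(\cdot)E_1$ is a *-homomorphism and $\sigma_2=\Phi(\cdot)E_2$
is a *-anti-homomorphism. This proves (2).
\end{proof}

\begin{remark}
In type II, the proof uses the hypothesis on $\varphi$ only for commuting
pairs. It also never uses that the centre of $\AAA$ is trivial. So (1) and
(2) hold for every type II von Neumann algebra $\AAA$ with a faithful normal
semifinite trace.
\end{remark}

We close with a non-bijective Uhlhorn theorem for II$_1$ factors and a
two-value form of Wigner's theorem.

\begin{corollary}
Let $\AAA$ and $\BBB$ be {\rm II}$_1$ factors with normalized traces, and let
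$0<c<1/2$. If $\varphi:\PPP_c(\AAA)\to\PPP_c(\BBB)$ satisfies
$\varphi(P)\varphi(Q)=0$ whenever $PQ=0$, then $\varphi$ extends to a unital
normal Jordan *-homomorphism $\AAA\to\BBB$.
\end{corollary}

\begin{proof}
The set $T=\{0\}$ is not exceptional. The map $\sigma_1+\sigma_2$ given by
Theorem~\ref{main} is unital because it preserves the trace.
\end{proof}

\begin{corollary}
Let $\HHH$ be an infinite-dimensional complex Hilbert space and $k\in\N$. If
a map $\varphi$ of the rank-$k$ projections on $\HHH$ into themselves
preserves two distinct values in $[0,k)$, then $\varphi(P)=VPV^*$ for a
linear or conjugate-linear isometry $V$ of $\HHH$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $\varphi$ preserves the transition probability. By
\cite{G}, every such map has the stated form.
\end{proof}

\end{document}
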